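\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title{Regularity of Dirac-harmonic maps via parallel transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the $\eps$-regularity theorem of Wang and Xu for weakly Dirac-harmonic maps from a compact spin manifold of dimension $n\ge2$ into an arbitrary compact Riemannian manifold. It uses no Coulomb gauge, no Hodge decomposition, and no div-curl or Hardy--BMO estimate. We contract the map to a point by averaging and transport a frame along the contraction. The connection form of this frame is quadratically small, so every nonlinear term can be estimated by its absolute value. When the spinor vanishes, this also proves H\'elein's regularity theorem and Bethuel's $\eps$-regularity theorem for harmonic maps.
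\end{abstract}

\section{Introduction}

Dirac-harmonic maps couple a map between manifolds with a spinor field, following the supersymmetric sigma model. They were introduced by Chen--Jost--Li--Wang \cite{CJLW1,CJLW2}, and the basic regularity theorem for weak solutions is due to Wang--Xu \cite{WX}. The purpose of this paper is to prove that theorem by elementary means. We first fix the setting.

Let $(M,g)$ be a compact spin manifold of dimension $n\ge2$, with spinor bundle $\Sigma$, Clifford multiplication $\circ$ and Dirac operator $\slashed\partial$. Let $(N,h)$ be a compact $k$-dimensional Riemannian manifold without boundary, isometrically embedded in $\R^K$, with second fundamental form $A$ and curvature tensor $R^N$. A spinor field along a map $\phi:M\to N$ is a section $\psi$ of $\Sigma\otimes\R^K$ with $\psi(x)\in\Sigma_x\otimes T_{\phi(x)}N$ almost everywhere. The part of $\slashed\partial\psi$ tangent to $N$ is denoted by $\slashed D\psi$.

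\begin{definition}
A \emph{weakly Dirac-harmonic map} is a critical point of
\[
L(\phi,\psi)=\int_M\left(|d\phi|^2+\langle\psi,\slashed D\psi\rangle\right)dv_g
\]
among pairs in which $\phi\in H^1(M,N)$ and $\psi$ is a spinor field along $\phi$ with $\psi\in L^4$ and $\nabla\psi\in L^{4/3}$.
\end{definition}

The Euler--Lagrange equations are $\tau(\phi)=\cR^N(\phi,\psi)$ and $\slashed D\psi=0$; see \cite{CJLW1}. Here $\tau(\phi)$ is the tension field and $\cR^N(\phi,\psi)=\frac12R^m_{lij}(\phi)\langle\psi^i,\nabla\phi^l\circ\psi^j\rangle\,\partial_{y_m}$. In terms of the embedding and a local orthonormal frame $\{f_\alpha\}$ of $M$, they say that
\begin{align}
\Delta_g\phi&=A(\phi)(d\phi,d\phi)+\cR^N(\phi,\psi),\label{map}\\
\slashed\partial\psi&=\textstyle\sum_\alpha A(\phi)\big(d\phi(f_\alpha),f_\alpha\circ\psi\big)\label{spinor}
\end{align}
in the sense of distributions. Apart from the smoothness of the coefficients, we use only that $A$ is normal to $N$ and that
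\begin{equation}\label{growth}
|\cR^N(\phi,\psi)|\le C|\psi|^2|d\phi|,\qquad |\slashed\partial\psi|\le C|d\phi||\psi|.
\end{equation}

In the following statement, $i_M$ is the injectivity radius of $M$ and the balls are geodesic balls.

\begin{theorem}[Wang--Xu \cite{WX}]\label{main}
Let $n\ge2$. There is $\eps_0>0$, depending only on $(M,g)$ and $(N,h)$, with the following property. If $(\phi,\psi)$ is a weakly Dirac-harmonic map, $x_0\in M$, $0<r_0\le\frac12i_M$, and
\begin{equation}\label{small}
\sup_{x\in B_{r_0}(x_0),\ 0<r\le r_0}\ r^{2-n}\int_{B_r(x)}\left(|d\phi|^2+|\psi|^4\right)dv_g<\eps_0^2,
\end{equation}
then $(\phi,\psi)$ is smooth in $B_{r_0}(x_0)$.
\end{theorem}

For $n=2$, absolute continuity of the integral gives \eqref{small} at every point once $r_0$ is small. Hence we have

\begin{corollary}[\cite{WX}]
Every weakly Dirac-harmonic map from a surface is smooth.
\end{corollary}

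The corollary was first obtained for spheres in \cite{CJLW2} and for hypersurfaces in \cite{Zhu}. For $\psi=0$, the corollary and the theorem are due to H\'elein \cite{Hel} and Bethuel \cite{Be}, respectively; Evans \cite{Ev} had proved the latter for spheres.

The earlier proofs for general targets that we know of share one plan. The equation is written in a Coulomb gauge, where the nonlinearity has a div-curl structure, and this structure is exploited by a compensation estimate such as that of \cite{CLMS}. Wang and Xu combine H\'elein's enlargement of the target with the gauge of Rivi\`ere \cite{Ri} and Rivi\`ere--Struwe \cite{RS}, a Hodge decomposition, and Hardy--BMO duality. The enlargement can be avoided by writing \eqref{map} with an antisymmetric potential \cite{CJWZ,SZ}. The shortest version of the plan known to us is Schikorra's \cite{Sch}. He finds the gauge by minimization and notes that the div-curl inequality has direct proofs, such as Chanillo's \cite{Ch}; the gauge, that inequality and the Hodge decomposition are all still needed. The arguments without Hardy spaces of Chang--Wang--Yang \cite{CWY} and Di Fratta \cite{DF} apply to spheres or, in \cite{DF}, to planar systems whose potential has divergence in $L^q$ for some $q>1$.

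Our proof replaces all three tools by an ordinary differential equation. It has the following steps.

\smallskip
\noindent(1) On a ball where $\kappa=\sup r^{1-n}\int_{B_r}|\nabla\phi|$ is small, averaging gives a homotopy in $N$ from $\phi$ to a constant. Parallel transport along it produces an orthonormal frame $\{e_i\}$ of $\phi^*TN$. Its connection form $\omega$ is an integral of curvature, and therefore
\[
\|\omega\|_{L^2}\le C\kappa\|\nabla\phi\|_{L^2}.
\]
This estimate, with the factor $\kappa$, is the main point of the paper.

\noindent(2) The one-forms $w_i=\langle d\phi,e_i\rangle$ satisfy $|(d+d^*)w|\le C(|\omega|+|\psi|^2)|\nabla\phi|$. By (1) and the Cauchy--Schwarz inequality, the contribution of $\omega$ is a small multiple of $\kappa$ in $L^1$.

\noindent(3) One pointwise estimate for operators of Dirac type, applied to $w$ and to $\psi$, now gives decay of $\kappa$ and of the Morrey norm of $\psi$. The same estimate then shows that $\nabla\phi$ and $\psi$ are bounded.

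\smallskip
Several ingredients are borrowed. The use of a frame in (2) is H\'elein's, and the iteration of a Morrey norm with exponent below $2$ follows \cite{Be,RS}. Transporting a frame along a smoothing of the map, so that the connection becomes an integral of curvature, is the idea of Tao's caloric gauge for wave maps \cite{Tao}, where the smoothing is the harmonic map heat flow. Averaging a map of small mean oscillation and projecting it to $N$ goes back to Schoen--Uhlenbeck \cite{SU}; see also \cite{BN}. We estimate integrals over scales by Hedberg's method \cite{Hed}. The decay of the spinor is obtained as in \cite[\S3]{WX}, except that we prove the case of Adams' inequality \cite{Ad} that is needed. Riesz potentials were used for higher regularity by Huang--Wang \cite{HW}. Finally, Appolloni--Sharp \cite{AS} construct finite-energy frames under a small Morrey norm, using the Coulomb gauge and Hardy--BMO duality. The contribution here is the direct construction in (1), together with the observation that its estimate makes compensation unnecessary.

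Section 2 carries out (1) and (2), and Section 3 carries out (3). The metric $g$ is arbitrary throughout. Besides basic facts on Sobolev spaces, we quote only the Hardy--Littlewood maximal theorem, Morrey's lemma and, for the final bootstrap, linear $L^p$ elliptic regularity.

\section{A moving frame by parallel transport}

Cover $M$ by finitely many coordinate charts, each with a trivialization of $\Sigma$, and each extending smoothly beyond its closure. From now on we work in one of these charts. Balls, norms and integrals are Euclidean, while $d^*$, $\Delta_g$ and $\slashed\partial$ are the operators of the metric $g$. Constants $C$ depend only on $(M,g)$ and $N\subset\R^K$ unless we say otherwise.

For a ball $B$, the Morrey norms are
\[
\|f\|_{M^{p,\lambda}(B)}=\sup_{B_r(y)\subset B}\Big(r^{\lambda-n}\int_{B_r(y)}|f|^p\Big)^{1/p}.
\]
The maximal function $\cM f(x)=\sup_{s>0}s^{-n}\int_{B_s(x)}|f|$ satisfies $\|\cM f\|_{L^p(\R^n)}\le C_p\|f\|_{L^p(\R^n)}$ for $p>1$. We will twice use the identity
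\begin{equation}\label{min}
\int_0^\infty\min\{a,bt^{-\mu}\}\,dt=\frac{\mu}{\mu-1}\,a^{1-\frac1\mu}\,b^{\frac1\mu}\qquad(a,b\ge0,\ \mu>1).
\end{equation}

The construction of the frame does not involve the equations.

\begin{proposition}\label{frame}
There is $\delta=\delta(n,N)>0$ with the following property. Let $B\subset\R^n$ be a ball, and let $\phi\in H^1(B,N)$ satisfy $\kappa:=\|\nabla\phi\|_{M^{1,1}(B)}\le\delta$. Then there are $e_1,\dots,e_k\in H^1(B,\R^K)$ that form an orthonormal basis of $T_{\phi(x)}N$ for a.e.\ $x$, and whose connection forms $\omega_{ij}=\langle de_i,e_j\rangle$ satisfy
\begin{equation}\label{omega}
\|\omega\|_{L^2(B)}\le C\kappa\|\nabla\phi\|_{L^2(B)}.
\end{equation}
\end{proposition}

\begin{proof}
By scaling we may take $B=B_1(0)$. Put $m=\cM(\chi_B|\nabla\phi|)$, so that $\|m\|_{L^2}\le C\|\nabla\phi\|_{L^2(B)}$.

\smallskip
\noindent\emph{Step} 1. \emph{Contracting $\phi$ to a point.} Fix $\rho\in C_0^\infty(B)$ with $\rho\ge0$ and $\int\rho=1$, and set
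\[
U(x,t)=\int_B\rho(z)\,\phi\big((1-t)x+tz\big)\,dz,\qquad x\in B,\ 0<t\le1.
\]
This is a smooth average of $\phi$ over the ball $B^{x,t}=B_t((1-t)x)$, which lies in $B\cap B_{2t}(x)$. Thus $U$ is smooth, $U(\cdot,1)$ is constant, and $U(x,t)\to\phi(x)$ as $t\to0$ at every Lebesgue point of $\phi$. Differentiation under the integral gives
\[
|\nabla_{x,t}U|\le Ct^{-n}\int_{B^{x,t}}|\nabla\phi|\le C\min\{m(x),\kappa/t\}.
\]
Since $\phi$ takes values in $N$, the Poincar\'e inequality gives
\[
\operatorname{dist}(U(x,t),N)\le Ct^{-n}\int_{B^{x,t}}|\phi-U(x,t)|\le Ct^{1-n}\int_{B^{x,t}}|\nabla\phi|\le C\kappa.
\]
If $\delta$ is small, we can therefore compose $U$ with the nearest point projection onto $N$. The result is a smooth map $v:B\times(0,1]\to N$ such that $v(\cdot,1)$ is a constant $q$, $v(\cdot,t)\to\phi$ a.e.\ as $t\to0$, and
\begin{equation}\label{dv}
|\nabla_{x,t}v|\le C\min\{m(x),\kappa/t\}.
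\end{equation}

\noindent\emph{Step} 2. \emph{Transporting a basis.} Fix an orthonormal basis of $T_qN$, and let $E_1(x,t),\dots,E_k(x,t)$ be its parallel transport along the curve $t\mapsto v(x,t)$, starting at $t=1$. The $E_i$ solve a linear ODE with smooth coefficients, so they form a smooth orthonormal frame along $v$. Since $\nabla^N_tE_i=0$ for all $i$, the definition of curvature gives
\[
\partial_t\langle\partial_\alpha E_i,E_j\rangle=\langle\nabla^N_t\nabla^N_\alpha E_i,E_j\rangle=\langle R^N(\partial_tv,\partial_\alpha v)E_i,E_j\rangle,
\]
where $\partial_\alpha=\partial/\partial x_\alpha$. At $t=1$ we have $\partial_\alpha E_i=0$. Hence, by \eqref{dv} and \eqref{min},
\begin{equation}\label{conn}
|\langle\partial_\alpha E_i,E_j\rangle|(x,t)\le C\int_0^\infty\min\{m(x)^2,\kappa^2s^{-2}\}\,ds\le C\kappa\,m(x).
\end{equation}

\noindent\emph{Step} 3. \emph{Letting $t\to0$.} The normal part of $\partial_\alpha E_i$ is $A(v)(\partial_\alpha v,E_i)$, which is at most $Cm$ by \eqref{dv}. Together with \eqref{conn}, this shows that $E_i(\cdot,t)$ is bounded in $H^1(B)$. Along a sequence $t\to0$, each $E_i(\cdot,t)$ converges weakly in $H^1$ and a.e.\ to some $e_i$. Since $v(\cdot,t)\to\phi$ a.e., the $e_i$ form an orthonormal basis of $T_\phi N$ a.e. Since $|E_j|=1$, the forms $\langle dE_i,E_j\rangle$ converge weakly in $L^2$ to $\omega_{ij}$. Now \eqref{omega} follows from \eqref{conn}.
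\end{proof}

In any frame, the equation for $\phi$ becomes a first order system.

\begin{lemma}\label{system}
Let $(\phi,\psi)$ be weakly Dirac-harmonic, and let $\{e_i\}$ be an $H^1$ orthonormal frame of $\phi^*TN$ on a ball $B$, with connection forms $\omega_{ij}$. Put $w_i=\langle d\phi,e_i\rangle$ and $w=(w_1,\dots,w_k)$. Then $|w|=|\nabla\phi|$, the distribution $(d+d^*)w$ is in $L^1(B)$, and
\[
|(d+d^*)w|\le C\left(|\omega|+|\psi|^2\right)|\nabla\phi|.
\]
\end{lemma}

\begin{proof}
We have $d\phi=\sum_jw_je_j$, so $|w|=|\nabla\phi|$ and
\[
dw_i=\sum_{a=1}^Kde_i^a\wedge d\phi^a=\sum_j\omega_{ij}\wedge w_j.
\]
The right side of \eqref{map} is in $L^1$, so by mollification \eqref{map} may be tested with any compactly supported function in $H^1\cap L^\infty$. Test it with $\zeta e_i$, where $\zeta\in C_0^\infty(B)$. The term containing $A$ drops out because it is normal to $N$, and we obtain
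\[
-d^*w_i=\sum_jg(\omega_{ij},w_j)+\langle\cR^N(\phi,\psi),e_i\rangle.
\]
The lemma follows from \eqref{growth}.
\end{proof}

\section{The decay estimate and the proof of regularity}

Let $D$ be either $\slashed\partial$ or the operator $d+d^*$ on differential forms. In our chart,
\[
D=a^\alpha(x)\partial_\alpha+b(x),\qquad a^\alpha a^\beta+a^\beta a^\alpha=-2g^{\alpha\beta}\,\mathrm{Id},
\]
with smooth matrix coefficients. For $f\ge0$ we write
\begin{equation}\label{riesz}
If(x)=\int_{\R^n}\frac{f(z)}{|x-z|^{n-1}}\,dz=(n-1)\int_0^\infty\Big(s^{-n}\int_{B_s(x)}f\Big)ds.
\end{equation}
Note that $\int_{B_s(y)}|x-z|^{1-n}\,dx\le Cs$ for all $y$ and $z$, so that
\begin{equation}\label{L1}
\int_{B_s(y)}If\le Cs\int_{\R^n}f.
\end{equation}

The next lemma is a standard linear fact. We include the proof because it is the only place where the variable metric needs attention before the final bootstrap.

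\begin{lemma}\label{linear}
There is $r_1=r_1(M,g)>0$ such that, if $B=B_r(y)$ with $r\le r_1$ and $w,Dw\in L^1(B)$, then
\[
|w|\le Cr^{-n}\int_B|w|+C\,I(\chi_B|Dw|)\qquad\text{a.e.\ in }B_{r/2}(y).
\]
\end{lemma}

\begin{proof}
First let $w\in C_0^\infty(B)$. Fix $x\in B$ and put $D_x=a^\alpha(x)\partial_\alpha$. The constant coefficient operator $D_x^2=-g^{\alpha\beta}(x)\partial_\alpha\partial_\beta$ has a Newtonian kernel $\Gamma$. Thus $w=G*D_xw$, where $G=a^\alpha(x)\partial_\alpha\Gamma$ satisfies $|G(z)|+|z||\nabla G(z)|\le C|z|^{1-n}$. Evaluate this at $x$, substitute
\[
D_xw=Dw+(a^\alpha(x)-a^\alpha)\partial_\alpha w-bw,
\]
and integrate the middle term by parts. Since $|a^\alpha(x)-a^\alpha(z)|\le C|x-z|$, we get
\begin{equation}\label{frozen}
|w|\le C\,I|Dw|+C\,I|w|\qquad\text{in }B.
\end{equation}
We have $\int_B|x-\xi|^{1-n}|\xi-z|^{1-n}\,d\xi\le Cr|x-z|^{1-n}$, because one of $|x-\xi|$ and $|\xi-z|$ is at least $\frac12|x-z|$. So \eqref{frozen} implies $I|w|\le Cr\,I|Dw|+Cr\,I|w|$. For small $r_1$ the last term is absorbed, and \eqref{frozen} becomes
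\begin{equation}\label{compact}
|w|\le C\,I|Dw|\qquad\text{in }B.
\end{equation}

If $w,Dw\in L^1$ and $w$ has compact support in $B$, its mollifications satisfy $w_\tau\to w$ and $Dw_\tau\to Dw$ in $L^1$. (This is Friedrichs' lemma: the commutators of $D$ with the mollifiers are uniformly bounded on $L^1$ and tend to zero on smooth functions.) By \eqref{L1}, inequality \eqref{compact} therefore holds a.e.\ for such $w$. In the general case, apply it to $\eta w$, where $\eta\in C_0^\infty(B)$, $0\le\eta\le1$, $\eta=1$ on $B_{3r/4}(y)$ and $|\nabla\eta|\le C/r$. The term containing $\nabla\eta$ is supported at distance at least $r/4$ from $B_{r/2}(y)$, so it contributes at most $Cr^{-n}\int_B|w|$.
\end{proof}

The quantity that will decay is
\[
\Phi(y,r)=\|\nabla\phi\|_{M^{1,1}(B_r(y))}+\|\psi\|^2_{M^{4,2}(B_r(y))}.
\]

\begin{lemma}\label{decay}
There is $\eps>0$, depending only on $(M,g)$ and $N$, with the following property. Let $(\phi,\psi)$ be weakly Dirac-harmonic on $B_R=B_R(0)$, where $R\le r_1$. Suppose that $\|\nabla\phi\|_{M^{2,2}(B_R)}\le\eps$ and $\|\psi\|_{M^{4,2}(B_R)}<\infty$. Then
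\begin{equation}\label{power}
\Phi(y,r)\le C(r/R)^{3/4}\,\Phi(0,R)\qquad\text{for }y\in B_{R/2},\ 0<r\le R/2.
\end{equation}
\end{lemma}

\begin{proof}
Let $B=B_r(y)\subset B_R$ and $0<\theta\le\frac12$. Put $\kappa=\|\nabla\phi\|_{M^{1,1}(B)}$ and $\sigma=\|\psi\|_{M^{4,2}(B)}$, so that $\Phi(y,r)=\kappa+\sigma^2$. By the Cauchy--Schwarz inequality, $\kappa\le C\eps$. We take $\eps\le1$ so small that $\kappa\le\delta$. The constants below do not depend on $\theta$ or $\eps$.

\smallskip
\noindent\emph{Step} 1. \emph{The map.} Take the frame of Proposition \ref{frame} on $B$, and let $w$ be as in Lemma \ref{system}. By the Cauchy--Schwarz inequality and \eqref{omega},
\[
\int_B|(d+d^*)w|\le C\big(\kappa\|\nabla\phi\|_{L^2(B)}+\|\psi\|_{L^4(B)}^2\big)\|\nabla\phi\|_{L^2(B)}\le C\eps(\kappa+\sigma^2)\,r^{n-2}.
\]
Integrate the inequality of Lemma \ref{linear} over $B_{\theta r}(y)$. Using $|w|=|\nabla\phi|$ and \eqref{L1}, we find
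\begin{equation}\label{mapdecay}
(\theta r)^{1-n}\int_{B_{\theta r}(y)}|\nabla\phi|\le C\theta\kappa+C\theta^{2-n}\eps(\kappa+\sigma^2).
\end{equation}

\noindent\emph{Step} 2. \emph{The spinor.} Put $f=\chi_B|\nabla\phi||\psi|$. H\"older's inequality gives
\[
\int f^{4/3}\le(\eps\sigma)^{4/3}r^{n-2},\qquad s^{-n}\int_{B_s(x)}f\le C\eps\sigma s^{-3/2}\quad\text{for }x\in B_{r/2}(y),\ s>0.
\]
(For $s\le r/2$ the ball $B_s(x)$ lies in $B$; for $s>r/2$ use the integral over $B$.) By \eqref{riesz} and \eqref{min}, we have $If\le C(\cM f)^{1/3}(\eps\sigma)^{2/3}$ on $B_{r/2}(y)$. The maximal theorem in $L^{4/3}$ yields
\[
\int_{B_{r/2}(y)}(If)^4\le C(\eps\sigma)^{8/3}\int f^{4/3}\le C(\eps\sigma)^4r^{n-2}.
\]
By \eqref{growth} and Lemma \ref{linear}, $|\psi|\le C\sigma r^{-1/2}+C\,If$ a.e.\ in $B_{r/2}(y)$. Hence
\begin{equation}\label{spindecay}
\Big((\theta r)^{2-n}\int_{B_{\theta r}(y)}|\psi|^4\Big)^{1/2}\le C\big(\theta+\theta^{1-\frac n2}\eps^2\big)\sigma^2.
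\end{equation}

\noindent\emph{Step} 3. \emph{Iteration.} If $\eps\le\theta^{n-1}$, the right sides of \eqref{mapdecay} and \eqref{spindecay} are at most $C\theta\,\Phi(y,r)$. Every ball $B_s(z)\subset B_{\theta r/2}(y)$ satisfies $B_{s/\theta}(z)\subset B_r(y)$. Applying the two estimates to the balls $B_{s/\theta}(z)$ and taking suprema, we obtain
\[
\Phi(y,\theta r/2)\le C_1\theta\,\Phi(y,r).
\]
Fix $\theta$ with $C_1\theta\le(\theta/2)^{3/4}$, and then fix $\eps$. Since $\Phi(y,r)$ is nondecreasing in $r$, iteration from $r=R/2$ gives \eqref{power}.
\end{proof}

Because the exponent in \eqref{power} exceeds $\frac12$, boundedness of the gradient needs no further iteration.

\begin{lemma}\label{smooth}
Under the hypotheses of Lemma \ref{decay}, $(\phi,\psi)$ is smooth near $0$.
\end{lemma}

\begin{proof}
In this proof the constants may depend on $R$ and on the solution. By \eqref{power},
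\[
\int_{B_r(y)}|\nabla\phi|\le Cr^{n-1+\frac34},\qquad\int_{B_r(y)}|\psi|^4\le Cr^{n-\frac12}
\]
for $y\in B_{R/2}$ and $r\le R/2$. By Morrey's lemma \cite[Theorem 7.19]{GT}, the first bound implies that $\phi\in C^{3/4}$ near $0$.

From \eqref{map} and \eqref{growth} we have $|\Delta_g\phi|\le C(|\nabla\phi|^2+|\psi|^4)$. For $y$ near $0$ and $r$ small, test \eqref{map} with $\eta^2(\phi-\phi(y))$, where $\eta\in C_0^\infty(B_{2r}(y))$, $0\le\eta\le1$, $\eta=1$ on $B_r(y)$ and $|\nabla\eta|\le C/r$. This gives
\[
\int\eta^2|\nabla\phi|^2\le Cr^{3/4}\int\eta^2\left(|\nabla\phi|^2+|\psi|^4\right)+Cr^{3/2}\int|\nabla\eta|^2.
\]
For small $r$ the gradient term on the right is absorbed. Thus $F=1+|\nabla\phi|^2+|\psi|^4$ satisfies
\[
\int_{B_r(y)}F\le Cr^{n-\frac12}
\]
for all $y$ near $0$ and all small $r$. By \eqref{riesz}, $I(\chi_{B_R}F)$ is bounded near $0$. Since $|(d+d^*)d\phi|+|\slashed\partial\psi|\le CF$, Lemma \ref{linear} shows that $\nabla\phi$ and $\psi$ are bounded near $0$.

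The right sides of \eqref{map} and \eqref{spinor} are now bounded, and they are smooth functions of $(x,\phi,\nabla\phi,\psi)$. Fix $p\in(n,\infty)$. Linear elliptic regularity states that, for $l\ge0$, if $Dw\in W^{l,p}_{\rm loc}$ then $w\in W^{l+1,p}_{\rm loc}$. Applied to $d\phi$ and $\psi$, it gives $(\nabla\phi,\psi)\in W^{1,p}$ near $0$. For $l\ge1$ the space $W^{l,p}_{\rm loc}$ is closed under composition with smooth functions. By induction, $(\nabla\phi,\psi)\in W^{l,p}_{\rm loc}$ for every $l$ on a fixed neighborhood of $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x_1\in B_{r_0}(x_0)$. Choose one of our charts containing $x_1$, and translate it so that $x_1=0$. Let $R\le r_1$ be small. Then every coordinate ball $B_r(y)\subset B_R$ has its center in the geodesic ball $B_{r_0}(x_0)$, and lies in the concentric geodesic ball of radius $Cr\le r_0$. So \eqref{small} implies
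\[
\|\nabla\phi\|_{M^{2,2}(B_R)}^2+\|\psi\|_{M^{4,2}(B_R)}^4\le C_2\eps_0^2,
\]
with $C_2$ depending only on $(M,g)$. Choose $\eps_0$ so that $C_2\eps_0^2\le\eps^2$. By Lemma \ref{smooth}, $(\phi,\psi)$ is smooth near $x_1$.
\end{proof}

\begin{remark}
The proof does not use the antisymmetry of $\cR^N$, and it needs the Morrey norm of $\psi$ only to be finite. It does rely on the fact that the curvature of $\phi^*TN$ is quadratic in $d\phi$. For this reason it does not recover the theorems of \cite{Ri,RS} on systems with a general antisymmetric potential.
\end{remark}

\end{document}
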